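\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\iy}{\infty}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Convergence of rescaled L\'evy-Loewner hulls]
{A short proof of the convergence of rescaled L\'evy-Loewner hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansson and Sola proved that radial Loewner hulls driven by a L\'evy
process converge in law once they are normalized to have capacity one.
We derive this theorem in a few lines from Koebe's one-quarter theorem,
by comparing the evolution with its own time shift. The proof needs no
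time reversal, no whole-plane evolution, and no continuity with respect
to the driving function. It applies to every stationary driving process
and gives an exponential rate. We also reprove their theorem that, for
certain compound Poisson processes, the limiting hull has Hausdorff
dimension $1$. No length estimate is required, and the intensity and the
jump distribution may be arbitrary.
\end{abstract}

\maketitle

\section{Introduction and main results}
\subsection{Introduction}
The {\it Loewner equation} turns a function with values in the unit
circle, the {\it driving function}, into an increasing family of compact
sets in the plane, called hulls. Brownian motion produces the
Schramm-Loewner evolution (SLE), for which we refer to the book
\cite{Lawler}. Step functions produce branching clusters, such as those
of the model $\mathrm{HL}(0)$ of Hastings and Levitov \cite{HL}. L\'evy
processes allow both kinds of behavior; see \cite{CR, DNNZ, PS} for
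some of the work on the resulting evolutions.

To see the shape of a hull at a large time, one divides it by its
capacity. For $\mathrm{HL}(0)$, Rohde and Zinsmeister \cite{RZ} showed
that the normalized clusters have a limit in law, and that this limit is
one-dimensional. Johansson and Sola \cite[Theorem 3.3]{JS} proved the
existence of the limit for an arbitrary L\'evy driving process. Their
proof has three steps. A Gr\"onwall argument shows that the Loewner map
is continuous on Skorokhod space. Time reversal supplies a driving
process on the negative half-line. Finally, the evolutions started at
time $-t$ are shown to approach a whole-plane evolution, by means of
\cite[Lemma 4.20]{Lawler}. The briefest earlier argument known to us is
that of Beliaev and Smirnov for SLE \cite[Section 1.2]{BS}. It also
passes to negative times, and it quotes the construction of whole-plane
evolution \cite[Proposition 4.21]{Lawler} for the convergence.

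\subsection{Main results}
We show that there is no need to construct a limiting evolution.
Section \ref{prelim} fixes notation and proves the only estimate we use:
a normalized conformal map of the exterior disk that omits the origin
moves no point by more than $5$. Consequently, deleting all but the last
$t$ units of the driving function changes the rescaled map by at most
$5e^{-t}$. For a stationary driving process the laws are therefore
Cauchy. This is the whole proof of Theorem \ref{main}, which contains
the convergence theorem of \cite{JS}. Afterwards, in Proposition
\ref{whole}, we recover from the same estimate the description of the
limit as a whole-plane evolution.

In the last section we turn to compound Poisson processes. Johansson and
Sola \cite[Theorem 4.4 and Corollary 4.5]{JS} obtained Hausdorff
dimension $1$ for jumps distributed according to a Poisson kernel and
intensity $\lambda>4$. Following \cite{RZ}, they did so by bounding the
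expected length of the hulls. In Theorem \ref{dim} we observe instead
that the limiting hull consists of one point and countably many analytic
arcs. This gives the dimension for all intensities and all jump
distributions.

The ingredients are not new. Lemma \ref{koebe} is classical. The
principle that rescaling erases the early part of the evolution
underlies the construction in \cite{Lawler}, the proof in \cite{JS} and,
as we recall it, the proof in \cite{RZ}; a one-step form of the identity
\eqref{key} below also appears in \cite[Section 2]{LT}. Comparing two
random compositions that share a block of factors is a familiar device
for iterated random functions, see \cite{DF}. Our contribution is to
apply these ideas directly to the laws at positive times, and to replace
the length estimates by the decomposition \eqref{arcs}. No result of
\cite{JS} is used.

\section{Preliminaries}\label{prelim}
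\subsection{A class of conformal mappings}
Write $\TT$ for the unit circle and
$\Delta=\{z\in\CC:|z|>1\}\cup\{\iy\}$. The {\it hull} of a univalent map
$g$ on $\Delta$ with $g(\iy)=\iy$ is the compact set
\begin{equation*}
K(g)=\CC\setminus g(\Delta).
\end{equation*}
The class $\Sigma'$ consists of those $g$ for which $g(z)=z+O(1)$ at
infinity and $0\in K(g)$. It carries the topology of locally uniform
convergence.

\begin{lem}\label{koebe}
If $g\in\Sigma'$, then $K(g)\subset\{|w|\le 4\}$, and $|g(z)-z|\le 5$
throughout $\Delta$.
\end{lem}
\begin{proof}
The function $1/g(1/\zeta)=\zeta+O(\zeta^2)$ is holomorphic and
univalent in the unit disk. By Koebe's one-quarter theorem
\cite[Theorem 2.3]{Duren}, the range of such a function contains
$\{|w|<1/4\}$. This is the first claim. As $|z|\to1$, the point $g(z)$
leaves every compact subset of $g(\Delta)$, so
$\limsup_{|z|\to1}|g(z)-z|\le 4+1$. Since $g(z)-z$ is holomorphic in
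$\Delta$, including at infinity, the maximum principle gives the second
claim.
\end{proof}

By the lemma and the theorems of Montel and Hurwitz, $\Sigma'$ is
compact. The metric
\begin{equation*}
d(g,h)=\max_{|z|=2}|g(z)-h(z)|
\end{equation*}
is continuous on this compact space, and hence induces its topology.

\subsection{The Loewner equation}
All driving functions will be $\TT$-valued and right-continuous with
left limits. The radial evolution in $\Delta$ driven by $\xi$ is the
solution of
\begin{equation}\label{pde}
\partial_t f_t(z)=zf_t'(z)\,\frac{z+\xi(t)}{z-\xi(t)},\qquad f_0(z)=z.
\end{equation}
We recall its standard description by characteristics (see
\cite[Section 4.2]{Lawler} or \cite[Section 3.4]{Duren}). For $s\le t$,
put $f_{s,t}(z)=v(s)$, where $v$ is the absolutely continuous solution
of
\begin{equation}\label{ode}
\dot v(u)=v(u)\,\frac{\xi(u)+v(u)}{\xi(u)-v(u)}
\end{equation}
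with $v(t)=z$. Then $f_t=f_{0,t}$, each $f_{s,t}$ maps $\Delta$
univalently into itself, and $f_{s,t}(z)=e^{t-s}z+O(1)$ at infinity.
Uniqueness for \eqref{ode} gives
\begin{equation}\label{flow}
f_{s,u}=f_{s,t}\circ f_{t,u},\qquad s\le t\le u,
\end{equation}
and shows that $f_{s,s+t}$ is the time $t$ map for the shifted driving
function $\xi(s+\cdot)$. The rescaled maps
\begin{equation*}
\tilde f_{s,t}=e^{s-t}f_{s,t},\qquad \tilde f_t=e^{-t}f_t
\end{equation*}
lie in $\Sigma'$, and $K(\tilde f_t)$ is the hull $K(f_t)$ divided by
its capacity $e^t$. By Picard iteration the values $f_{s,t}(z)$ depend
measurably on $\xi$, so for a random driving function the rescaled maps
are random elements of $\Sigma'$.

\subsection{L\'evy driving processes}
Let $X$ be a real L\'evy process, let $U$ be uniform on $[-\pi,\pi]$ and
independent of $X$, and set, as in \cite{JS},
\begin{equation}\label{levy}
\xi(t)=e^{i(U+X(t))},\qquad t\ge0.
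\end{equation}
This process is {\it stationary}: $\xi(s+\cdot)$ has the law of $\xi$
for every $s\ge0$. Indeed,
$\xi(s+\cdot)=\xi(s)e^{i(X(s+\cdot)-X(s))}$, the point $\xi(s)$ is
uniform on $\TT$ conditionally on $X$, and $X(s+\cdot)-X(s)$ has the law
of $X$.

\section{Rescaled Loewner evolution driven by stationary processes}
\subsection{Convergence of the laws}
For a continuous function $\Phi:\Sigma'\to\mathbb{R}$, let
\begin{equation*}
\omega_\Phi(\epsilon)=\sup\{|\Phi(g)-\Phi(h)|:d(g,h)\le\epsilon\}.
\end{equation*}
By compactness, $\omega_\Phi(\epsilon)\to0$ as $\epsilon\to0$.

\begin{thm}\label{main}
Let $\xi$ be given by \eqref{levy}, or let it be any other stationary
driving process. As $t\to\iy$, the law $\PP_t$ of $\tilde f_t$ converges
weakly to a probability measure $\PP_\iy$ on $\Sigma'$. Moreover, for
every continuous $\Phi$ and every $t\ge0$,
\begin{equation}\label{rate}
\left|\int\Phi\,d\PP_\iy-\int\Phi\,d\PP_t\right|\le\omega_\Phi(5e^{-t}).
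\end{equation}
\end{thm}
\begin{proof}
Let $s,t\ge0$. Since $f_{s+t}=f_s\circ f_{s,s+t}$, we have
\begin{equation}\label{key}
\tilde f_{s+t}-\tilde f_{s,s+t}
=e^{-t}\,(\tilde f_s-\id)\circ f_{s,s+t}.
\end{equation}
By Lemma \ref{koebe}, the right-hand side has modulus at most $5e^{-t}$.
By stationarity, $\tilde f_{s,s+t}$ has law $\PP_t$. Hence
\begin{equation}\label{cauchy}
\left|\int\Phi\,d\PP_{s+t}-\int\Phi\,d\PP_t\right|
\le\EE\bigl|\Phi(\tilde f_{s+t})-\Phi(\tilde f_{s,s+t})\bigr|
\le\omega_\Phi(5e^{-t}).
\end{equation}
Thus $\lim_{t\to\iy}\int\Phi\,d\PP_t$ exists for every continuous
$\Phi$. The limit is a positive linear functional of $\Phi$ that sends
$1$ to $1$. As $\Sigma'$ is compact, the Riesz representation theorem
shows that it is integration against a probability measure $\PP_\iy$.
Letting $s\to\iy$ in \eqref{cauchy} gives \eqref{rate}.
\end{proof}

\subsection{Description of the limit}
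Theorem \ref{main} is now proved. We next check that, in the L\'evy
case, $\PP_\iy$ has the description given in \cite{JS}. The construction
is the usual one, and Lemma \ref{koebe} is again all that it requires.

Let $\eta$ be a driving function on $(-\iy,0]$, and define $f_{s,t}$ for
$s\le t\le0$ by \eqref{ode} with $\eta$ in place of $\xi$. The
{\it whole-plane} evolution $(g_t)_{t\le0}$ driven by $\eta$ is defined
by requiring that $s\mapsto g_s(w)$ solve this same differential
equation, for as long as it stays in $\Delta$, and that
\begin{equation}\label{init}
\lim_{s\to-\iy}e^sg_s(w)=w.
\end{equation}
Following \cite{JS}, we take
\begin{equation}\label{eta}
\eta(t)=e^{i(U-X((-t)-))},\qquad t\le0,
\end{equation}
where $X(u-)$ denotes the left limit and $X(0-)=0$.

\begin{prop}\label{whole}
For each $t\le0$, the limit $F_t=\lim_{s\to-\iy}e^sf_{s,t}$ exists
uniformly in $\Delta$, and
\begin{equation}\label{chain}
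e^{-t}F_t\in\Sigma',\qquad F_t=F_s\circ f_{s,t}\quad(s\le t).
\end{equation}
The whole-plane evolution is given by $g_t=F_t^{-1}$. For the driving
process \eqref{eta}, the law of $F_0$ is the limit $\PP_\iy$ associated
with \eqref{levy}.
\end{prop}
\begin{proof}
For $s'\le s\le t$, the difference
\begin{equation*}
e^{s'}f_{s',t}-e^sf_{s,t}=e^s(\tilde f_{s',s}-\id)\circ f_{s,t}
\end{equation*}
has modulus at most $5e^s$. So the limit exists, and \eqref{chain}
follows from the compactness of $\Sigma'$ and from \eqref{flow}. The
solution of the differential equation on $(-\iy,t]$ with value
$z\in\Delta$ at time $t$ is $s\mapsto f_{s,t}(z)$. It satisfies
\eqref{init} exactly when $w=F_t(z)$. Hence $g_t=F_t^{-1}$.

Now fix $T>0$. The process $t\mapsto-X((-t)-)$ has independent
increments, and its increment over an interval of length $u$ has the law
of $X(u)$. Also, $\eta(-T)$ is uniform on $\TT$ conditionally on $X$.
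Therefore $\eta(\cdot-T)$ and $\xi$ have the same law on $[0,T]$, and
$\tilde f_{-T,0}$ has law $\PP_T$. Since $\tilde f_{-T,0}\to F_0$ as
$T\to\iy$, the law of $F_0$ is $\PP_\iy$.
\end{proof}

\section{Loewner evolution driven by compound Poisson processes}
\subsection{The dimension of the limiting hull}
Let $X(t)=\sum_{j=1}^{N(t)}X_j$, where $N$ is a Poisson process of
intensity $\lambda>0$, and the jumps $X_j$ are i.i.d.\ and independent
of $N$. By Proposition \ref{whole}, the limit of the rescaled hulls is
realized as $\tilde K_\iy=K(F_0)$.

We recall the effect of a constant driving function. If it equals
$\zeta$ on $(s,t)$, then $J(v)=v/\zeta+2+\zeta/v$ satisfies
$\frac{d}{du}J(v(u))=-J(v(u))$ along \eqref{ode}, so that
$J\circ f_{s,t}=e^{t-s}J$. The function $J$ maps $\Delta$ conformally
onto the complement of $[0,4]$. Hence $f_{s,t}$ maps $\Delta$ onto
$\Delta\setminus I$, where $I=J^{-1}((4,4e^{t-s}])$ is a radial segment.

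\begin{thm}\label{dim}
For every intensity $\lambda>0$ and every jump distribution, almost
surely $\tilde K_\iy$ is the union of $\{0\}$ and countably many
analytic arcs, and
\begin{equation*}
\dim_H(\partial\tilde K_\iy)=\dim_H(\tilde K_\iy)=1.
\end{equation*}
\end{thm}
\begin{proof}
Almost surely $X$ has finitely many jumps in each bounded interval. We
may then choose times $0=s_0>s_1>\cdots$ tending to $-\iy$ such that
$\eta$ is constant on each interval $(s_k,s_{k-1})$. The range of
$f_{s_k,s_{k-1}}$ is $\Delta\setminus I_k$ for a radial segment
$I_k\subset\Delta$, so \eqref{chain} gives
$K(F_{s_{k-1}})=K(F_{s_k})\cup F_{s_k}(I_k)$. Thus, for every $n$,
\begin{equation*}
\tilde K_\iy=K(F_{s_n})\cup\bigcup_{k=1}^nF_{s_k}(I_k).
\end{equation*}
By \eqref{chain} and Lemma \ref{koebe},
$0\in K(F_{s_n})\subset\{|w|\le4e^{s_n}\}$. Letting $n\to\iy$, we find
\begin{equation}\label{arcs}
\tilde K_\iy=\{0\}\cup\bigcup_{k=1}^\iy F_{s_k}(I_k).
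\end{equation}
Conformal maps are locally bi-Lipschitz, so each arc $F_{s_k}(I_k)$ has
Hausdorff dimension $1$. The same is then true of the countable union
\eqref{arcs}. In particular, the compact set $\tilde K_\iy$ has no
interior points, and it coincides with its boundary.
\end{proof}

\subsection{Remarks on the statement}
\begin{rem}
The dimension does not depend on how $\PP_\iy$ is realized. For open
$V\subset\CC$, the set $\{g\in\Sigma':K(g)\subset V\}$ is open, by Lemma
\ref{koebe} and Hurwitz's theorem. Hence so is the set of $g$ for which
$K(g)$ can be covered by open disks whose radii satisfy
$\sum_j\rho_j^{1+1/m}<1/n$. Intersecting over $m,n\ge1$ shows that
$\{g:\dim_HK(g)\le1\}$ is a Borel set, and it has $\PP_\iy$-measure $1$
by Theorem \ref{dim}. For $g$ in this set, $K(g)=\partial K(g)$ has
dimension exactly $1$, since it is connected and is not a point.
\end{rem}

\begin{rem}
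The growth model of \cite[Section 4]{JS} is driven by $e^{iX}$, without
the initial rotation $U$, and its jumps have the Poisson kernel with
parameter $r\in[0,1)$ as their density. This model has the same limit
$\PP_\iy$. To see this, let $f$ now denote the maps driven by $e^{iX}$,
while $\PP_t$ still refers to \eqref{levy}. For integers $n\ne0$,
\begin{equation*}
\EE[e^{inX(s)}]=\exp\{\lambda s(r^{|n|}-1)\}\to0\qquad(s\to\iy),
\end{equation*}
so the law of $e^{iX(s)}$ tends to the uniform law. Multiplying a
driving function by $\zeta\in\TT$ replaces $f_t$ by
$\zeta f_t(\cdot/\zeta)$. By the independence and stationarity of
increments,
\begin{equation*}
\EE[\Phi(\tilde f_{s,s+t})]=\EE[\psi(e^{iX(s)})],\qquad
\psi(\zeta)=\EE[\Phi(\zeta\tilde f_t(\cdot/\zeta))].
\end{equation*}
The function $\psi$ is continuous, and its mean over $\TT$ is
$\int\Phi\,d\PP_t$. The deterministic identity \eqref{key} now gives
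\begin{equation*}
\limsup_{T\to\iy}\left|\EE[\Phi(\tilde f_T)]-\int\Phi\,d\PP_t\right|
\le\omega_\Phi(5e^{-t}),
\end{equation*}
and it remains to let $t\to\iy$. Theorem \ref{dim} therefore contains
\cite[Theorem 4.4 and Corollary 4.5]{JS}, and confirms the expectation
expressed there that the condition $\lambda>4$ can be dropped.
\end{rem}

\begin{rem}
The arguments of \cite{RZ} and \cite{JS} reach the dimension by way of
the finiteness of the total length, which also controls the box-counting
dimension. Our proof bypasses this intermediate step and makes no claim
about either quantity.
\end{rem}

\end{document}
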